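\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Tot}{Tot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
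\numberwithin{equation}{section}

\title[Topological cyclic homology of complex cobordism]
{Homology of topological cyclic homology of complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the mod~$p$ homology of $TC(MU)$ at every prime, including its product and Steenrod operations. For $p$ odd it is the cohomology of an explicit differential graded algebra, built from a formal coordinate and symmetric $2$-cocycles. For $p=2$ it is the Baer sum of that cohomology and a second explicit algebra, built from Hochschild chains. We also compute the continuous homology of $TC^-(MU)$, with its canonical and Frobenius homomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$, and let $\sA$ be the mod~$p$ Steenrod algebra. We give a purely algebraic description of the $\sA$-module algebra $H_*TC(MU)$, the mod~$p$ homology of the topological cyclic homology of complex cobordism.

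\subsection{Context}
Lun{\o}e-Nielsen and Rognes \cite{LNR26}, building on \cite{BR05} and \cite{LNR11}, computed the continuous homology of $TP(MU)$. Their theorem is the first step in a program whose goal is $H_*TC(MU)$, the input to the Adams spectral sequence for $TC(MU)$. They defer $TC^-(MU)$, and its two maps to $TP(MU)$, to later work.

We start from their theorem and complete the calculation. The two maps give a square-zero extension describing $H_*TC(MU)$. This extension does not split in general, and most of our work goes into determining it.

\subsection{The canonical and Frobenius homomorphisms}
Let $H=H\bF_p$, with the trivial cyclotomic structure, and let $X=H\wedge THH(MU)$. By \cite{NS18} and \cite[Thm.~2.7]{CMM21}, $H\wedge TC(MU)$ is the equalizer $TC(X)$ of the $E_\infty$ maps
\[
\can,\varphi\colon X^{h\bT}\longrightarrow X^{t\bT}.
\]
By definition, $H^c_*TC^-(MU)=\pi_*X^{h\bT}$ and $H^c_*TP(MU)=\pi_*X^{t\bT}$. We write $P^s_*$ and $\beta_*$ for the right actions of $P^s$ and $\beta$, reading $P^s$ as $Sq^{2s}$ when $p=2$. Recall that
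\[
R:=H_*MU=\bF_p[m_\ell\mid \ell\ge1],\qquad
M:=\pi_*X=R\otimes\Lambda(\sigma m_\ell\mid\ell\ge1),
\]
where $|m_\ell|=2\ell$, $m_{p^k-1}=\bar\xi_k$ (or $\bar\zeta_k^2$ for $p=2$), and the other $m_\ell$ and all the $\sigma m_\ell$ are comodule primitive. Thus $(M,\sigma)$ is the de Rham complex of $R$. Give $m_\ell$ and $\sigma m_\ell$ \emph{weight} $\ell$. The part $M^q(w)$ of \emph{form degree} $q$ and weight $w$ lies in degree $2w+q$. Let $Z=\ker\sigma$. The Cartier operator $C\colon Z\to M$ is the algebra map that kills $\im\sigma$ and sends $m_\ell^p\mapsto m_\ell$ and $m_\ell^{p-1}\sigma m_\ell\mapsto\sigma m_\ell$. It induces an isomorphism $H(M,\sigma)\cong M$.

The main theorem of \cite{LNR26} identifies $H^c_*TP(MU)$ with the algebra $T=C_+(M;\sigma)$ of possibly infinite homogeneous sums $\sum_r t^r\otimes x_r$, where $|t|=-2$ and $x_r\in M$. The operations are
\begin{equation}\label{eq:ops}
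\begin{aligned}
P^s_*(t^r\otimes x)&=\sum_k\binom{-1-r-s(p-1)}{s-pk}t^{r+(s-k)(p-1)}\otimes P^k_*x,\\
\beta_*(t^r\otimes x)&=-t^{r+1}\otimes\sigma x .
\end{aligned}
\end{equation}
The product of $t^r\otimes x$ and $t^s\otimes y$ is $t^{r+s}\otimes xy$, plus $t^{r+s+1}\otimes\sigma x\,\sigma y$ if $p=2$.

For $x\in M^q(v)$, say that $t^r\otimes x$ has form degree $q$ and \emph{order} $r+(p-1)v$. Let $T_{\ge j}$ consist of the sums of terms of order at least $j$. Define $\epsilon,\kappa\colon Z\to T$ by
\begin{equation}\label{eq:eps}
\begin{aligned}
\epsilon(z)&=\sum_j(-1)^jt^{-j(p-1)}\otimes P^j_*z,\\
\kappa(z)&=(-1)^vt^{-v(p-1)}\otimes Cz\qquad\text{for $z\in Z(pv)$},
\end{aligned}
\end{equation}
with $\kappa=0$ in weights prime to $p$. Let $\cK$ and $\cQ$ be the kernel and cokernel of $\kappa-\epsilon\colon Z\to T/T_{\ge1}$. They are of finite type, and graded by form degree, which we always write as a superscript. For $z\in Z(w)$ the $j$-th term of $\epsilon(z)$ has order $(p-1)(w-pj)$. Hence $z\in\cK$ if and only if
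\[
P^j_*z=0\ \text{ for $pj>w$},\qquad\text{and}\qquad P^{w/p}_*z=Cz\ \text{ if $p\mid w$}.
\]

\begin{theorem}\label{thm:minus}
The $\sA$-module algebra $H^c_*TC^-(MU)$ is isomorphic to
\[
N=\{(z,y)\in Z\times T_{\ge0}\mid y\equiv\kappa(z)\bmod T_{\ge1}\},
\]
with $\can_*(z,y)=y$ and $\varphi_*(z,y)=\epsilon(z)$. Hence there is a square-zero extension of $\sA$-module algebras
\begin{equation}\label{eq:ext}
0\to\cQ_{*+1}\overset{\partial}\longrightarrow H_*TC(MU)\longrightarrow\cK_*\to0,
\end{equation}
and $\cK$ is the image of $H_*TC(MU)$ in $H_*THH(MU)$.
\end{theorem}

\subsection{An algebraic model}\label{sec:model}
Let $x$, $y$ and $t$ be variables of degree $-2$. Put $A=\bZ_p[b_1,b_2,\dots]$ with $|b_i|=2i$, and $b(x)=x+\sum_ib_ix^{i+1}$. A \emph{cocycle} is a power series $h(x,y)$ of degree $0$ with
\[
h(x,0)=1,\quad h(x,y)=h(y,x),\quad h(x,y+z)h(y,z)=h(x+y,z)h(x,y).
\]
Let $\Gamma$ be the graded $\bZ_p$-algebra that carries the universal cocycle. Form the graded rings
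\[
D_-^s=(A\otimes\Gamma^{\otimes s})[[t]],\qquad D^s=D^s_-[t^{-1}],
\]
with universal cocycles $h_1,\dots,h_s$. These are the terms of the cobar constructions for the coaction $b(x)\mapsto b(x)h(x,t)$. Explicitly, $d^0$ sends $b(x)$ to $b(x)h_1(x,t)$ and $h_j$ to $h_{j+1}$. For $i\ge1$, $d^i$ fixes $b(x)$ and sends $h_j$ to $h_j$, $h_ih_{i+1}$ or $h_{j+1}$ according as $j<i$, $j=i$ or $j>i$. All cofaces fix $t$. Here and below, ring maps act on the coefficients of power series. We regard $D_-$ and $D$ as differential graded algebras under the cup product.

Let $\can\colon D_-\to D$ be the inclusion. Let $\varphi\colon D_-\to D$ be the ring map, continuous from the $t$-adic to the $p$-adic topology, with
\begin{equation}\label{eq:frob}
\varphi(t)=pt,\qquad\varphi(h_j)=h_j,\qquad
\varphi(b)(x)=b(x)\prod_{k=1}^{p-1}\frac{b(x+kt)}{b(kt)}.
\end{equation}
For any two maps $\can,\varphi\colon D_-\to D$ of differential graded algebras, let $\Eq(D_-\rightrightarrows D)$ have $D_-^q\oplus D^{q-1}$ in cohomological degree $q$, with
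\begin{equation}\label{eq:Eq}
\begin{aligned}
d(a,c)&=(da,\ \can a-\varphi a-dc),\\
(a,c)(a',c')&=(aa',\ c\,\varphi(a')+(-1)^{|a|}\can(a)\,c').
\end{aligned}
\end{equation}
For the complexes just defined, set
\[
\cS=\Eq(D_-\rightrightarrows D),\qquad \cH=\bigoplus_qH^q(\cS/p).
\]
The part of $H^q(\cS/p)$ in internal degree $n+q$ is denoted $\cH^q_n$ and has degree $n$. The total operation $P_*=\sum_sP^s_*$ acts on $\cS/p$ through the ring maps with
\begin{equation}\label{eq:P}
\begin{gathered}
P_*(t+t^p)=t,\qquad P_*(b)(x)=b(x+x^p),\\
P_*(h_j)(x,y)=h_j(x+x^p,y+y^p).
\end{gathered}
\end{equation}
The Bockstein $\beta$ acts on $\cH$ as the connecting homomorphism of the sequence $\cS/p\to\cS/p^2\to\cS/p$. As usual, $\beta_*=(-1)^{n+1}\beta$ in degree $n$.

\subsection{Main theorem}
We shall see that $\cH$ is a square-zero extension of $\cK_*$ by $\cQ_{*+1}$. For $p=2$, Subsection~\ref{sec:U} defines a second such extension $\cU$, by applying the formulas of Theorem~\ref{thm:minus} to Hochschild chains in place of differential forms.

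\begin{theorem}\label{thm:main}
There are isomorphisms of $\sA$-module algebras
\[
H_*TC(MU)\cong
\begin{cases}
\cH&\text{for $p$ odd},\\
(\cH\times_{\cK}\cU)/\{(\partial y,\partial y)\mid y\in\cQ\}&\text{for $p=2$}.
\end{cases}
\]
In the second case, products, $Sq^1_*$ and the $Sq^{2s}_*$ are computed componentwise.
\end{theorem}

\begin{corollary}\label{cor:K}
The homology of the cofiber of $K(S)\to K(MU)$ is the quotient of this $\sA$-module by the submodule with basis $1$ and $\partial(t^{-j})$ for $j\ge0$.
\end{corollary}

\begin{remark}
For $p$ odd, Proposition~\ref{prop:nonsplit} shows that \eqref{eq:ext} has no section commuting with $P^1_*$. For $p=2$ we do not decide whether $\cU\to\cK$ splits, which would make the correction unnecessary.
\end{remark}

\subsection{Outline of proof}
Section~\ref{sec:minus} deduces Theorem~\ref{thm:minus} from \cite{LNR26}. We then construct two filtrations of $H_*TC(MU)$ that run in opposite directions.

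The descending one, in Section~\ref{sec:mot}, has associated graded $\cH$. It is a motivic filtration of the kind introduced by Bhatt--Morrow--Scholze \cite{BMS19} and Hahn--Raksit--Wilson \cite{HRW}. It comes from descent along $THH(MU)\to MU$, a method also used in \cite{Lee}. The cyclotomic structure on $MU$ that we need was announced by Devalapurkar--Hahn--Raksit--Yuan and constructed by Carmeli--Luecke \cite{CL}. See \cite{BMY} for a related construction.

The ascending one, in Section~\ref{sec:skel}, comes from the skeleta of all $p$-power edgewise subdivisions of the cyclic bar construction. Its analysis uses Kaledin's approach to the Cartier isomorphism \cite{Kal08}. The two filtrations fail to be opposite by one step. For $p$ odd, an involution removes the overlap (Section~\ref{sec:odd}). For $p=2$ we compute both associated graded algebras and glue them along the overlap (Section~\ref{sec:two}).

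\section{The continuous homology of $TC^-(MU)$}\label{sec:minus}

\subsection{The Singer construction}
The homological Singer construction $R_+(M)$ consists of the possibly infinite homogeneous sums of terms $u^it^r\otimes x$, with $i\in\{0,1\}$, $r\in\bZ$ and $x\in M$. Here $|u|=-1$, with $u^2=0$ for $p$ odd and $u^2=t$ for $p=2$. The order and form degree of such a term are those of $t^r\otimes x$. An element is \emph{$u$-free} if it has no terms with $i=1$. For $u$-free $y$, the class $P^s_*y$ is given by the first formula in \eqref{eq:ops}, while $P^s_*(uy)=uP^s_*y$, $\beta_*y=0$ and $\beta_*(uy)=ty$.

The formula in \eqref{eq:eps} defines $\epsilon\colon M\to R_+(M)$. By induction on weight, the classes $t^r\epsilon(x)$ with $x\in M^q$ have the same span as the classes $t^r\otimes x$ with $x\in M^q$. We write $\bar\sigma$ for the operator induced by a residual $\bT/C_p$-action.

\begin{theorem}[{\cite[Def.~6.11, Props.~7.3 and 8.9, \S10]{LNR26}}]\label{thm:LNR}
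There is an isomorphism $\pi_*X^{tC_p}\cong R_+(M)$ of $\sA$-module algebras, preserving $u$, $t$ and infinite sums, with the following properties.
\begin{enumerate}
\item The Frobenius $X\to X^{tC_p}$ induces $\epsilon$. The derivation $\bar\sigma$ satisfies $\bar\sigma u=1$ and $\bar\sigma(t^r\otimes x)=t^r\otimes\sigma x$. The algebra $T=\pi_*X^{t\bT}$ embeds as $\ker\bar\sigma$, by $t^r\otimes x\mapsto t^r\otimes x-ut^r\otimes\sigma x$.
\item For $f\in R(v)$, the class $1\otimes f$ is the image of the Tate diagonal of the fundamental class under
\[
(H\wedge(S^{2v})^{\wedge p})^{tC_p}\to(H\wedge MU^{\wedge p})^{tC_p}\to X^{tC_p}.
\]
The first map comes from the $H$-linear $p$-th power of $f$, and the second from the $0$-skeleton of the $p$-fold edgewise subdivision.
\item The Tate spectral sequence collapses at $\hat E^3=\hat H^*(C_p;\bF_p)\otimes H(M,\sigma)$. For $x\in M(v)$, the class $u^it^r\otimes x$ is detected by $(-1)^vu^it^{r+(p-1)v}\otimes C^{-1}x$.
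\end{enumerate}
\end{theorem}

In \cite{LNR26} the last formula is stated up to units, so we check the sign on generators. For $m_\ell$ it follows from (2), since the reduced complex regular representation of $C_p$ has Euler class $(p-1)!\,t^{p-1}=-t^{p-1}$. For $\sigma m_\ell$, apply $\bar\sigma$. If $m_\ell^{\otimes p}$ is viewed in $\pi_*X^{hC_p}$, then $\bar\sigma(m_\ell^{\otimes p})$ has underlying class $m_\ell^{p-1}\sigma m_\ell$. Indeed, in the torsion-free integral homology of $THH(MU)$, $p$ times the corresponding class is $\sigma(m_\ell^p)$.

By (3), the image of $\can\colon\pi_*X^{hC_p}\to R_+(M)$ is the part of order $\ge0$.

\subsection{Homotopy fixed points}
\begin{proof}[Proof of Theorem~\ref{thm:minus}]
The $\bT$-Tate spectral sequence for $X$ has $d^2=t\sigma$ and $\hat E^3=H(M,\sigma)[t^{\pm1}]$. This injects into the $\hat E^3$-term for $C_p$, so it collapses there too. By Theorem~\ref{thm:LNR}(3), the Tate filtration of $T$ is the filtration by order.

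The homotopy fixed point spectral sequence has $E^3=Z\oplus tH(M,\sigma)[t]$. It injects into the Tate spectral sequence on positive powers of $t$, so it also collapses. Thus $\pi_*X^{h\bT}\to M$ has image $Z$, and $\can_*$ maps its kernel isomorphically to $T_{\ge1}$. The induced map $Z\to T_{\ge0}/T_{\ge1}\cong H(M,\sigma)$ is the projection, which is $\kappa$ by (3). So the map of $\sA$-module algebras $\pi_*X^{h\bT}\to M\times T$ is injective, with image $N$.

The image of $\varphi_*(z,y)$ in $\pi_*X^{tC_p}$ is the Frobenius of $z$, namely $\epsilon(z)$. Since $T$ injects into $\pi_*X^{tC_p}$, this determines $\varphi_*$. Finally, $\can_*-\varphi_*$ maps $0\times T_{\ge1}$ isomorphically to $T_{\ge1}$, so its kernel and cokernel are $\cK$ and $\cQ$.
\end{proof}

We will use one general fact. The classes $1,u\in H^*(BC_p)$ form a basis of $F(\bT/C_{p+},H)$ as an $H$-module with $\bT$-action. Hence, for any $H$-module $W$ with $\bT$-action,
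\begin{equation}\label{eq:free}
\pi_*W^{hC_p}=\pi_*W^{h\bT}\oplus u\,\pi_*W^{h\bT},\qquad\bar\sigma(a_0+ua_1)=a_1 .
\end{equation}
From now on we abbreviate $\Pi_n=H_nTC(MU)$.

\section{The motivic filtration}\label{sec:mot}

\subsection{A cosimplicial resolution}
Carmeli and Luecke \cite[\S2.2, Cor.~3.3]{CL} lift the Tate-valued Frobenius of $MU$ to an $E_\infty$ map $MU\to(MU^{t\bT})^\wedge_p$. Their lift sends the standard orientation $x_{MU}$ to
\begin{equation}\label{eq:CL}
x_{MU}\prod_{k=1}^{p-1}\frac{x_{MU}+_F[k]_F(t_{MU})}{[k]_F(t_{MU})},
\end{equation}
where $F$ is the universal formal group law. As explained in \cite[\S3]{CL}, this makes $THH(MU)\to MU$ a map of $p$-cyclotomic $E_\infty$ rings, with $\bT$ acting trivially on $MU$. Let $Y^\bullet$ be its \v{C}ech conerve, so that $Y^s$ is the smash product over $THH(MU)$ of $s+1$ copies of $MU$.

Let $L$ denote a universal line bundle. By \cite[Thm.~2.29]{AHS01}, the map $\bC P^\infty\times\bC P^\infty\to BSU$ classifying $(L-1)\boxtimes(L-1)$ defines a universal cocycle over the homology of $BSU$. Thus $\Gamma\cong H_*(BSU;\bZ_p)$ is free of finite type over $\bZ_p$.

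\begin{lemma}\label{lem:rigid}
A cocycle $h$ over $D^s$ is determined by $h(x,pt)$. A cocycle over $D^s_-$ is determined by $h(x,t)$.
\end{lemma}

\begin{proof}
Passing to a quotient of two cocycles, suppose that $h(x,pt)=1$. The cocycle identity gives $h(x,npt)=1$ for all $n\ge1$. Each homogeneous part of $D^s$ is a product of copies of $\bZ_p$. So each coordinate of the coefficient of $x^i$ in $h(x,vt)-1$ is a power series in $v$ over $\bZ_p$ with infinitely many zeros in $p\bZ_p$, and must vanish. The second claim follows from the first and the identity
\begin{equation}\label{eq:tele}
h(x,pt)=\prod_{k=0}^{p-1}h(x+kt,t)/h(kt,t),
\end{equation}
which also comes from the cocycle identity by induction.
\end{proof}

\begin{proposition}\label{prop:cobar}
There are isomorphisms
\[
\pi_*(H\bZ_p\wedge Y^\bullet)^{h\bT}\cong D_-^\bullet,\qquad
\pi_*(H\bZ_p\wedge Y^\bullet)^{t\bT}\cong D^\bullet,
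\]
under which the cofaces, $\can$, $\varphi$ and, modulo $p$, the operation $P_*$ are as in Subsection~\ref{sec:model}.
\end{proposition}

\begin{proof}
Identify $H_*(MU;\bZ_p)$ with $A$, so that $x_{MU}=b(x)$. The Frobenius of $H\bZ_p$ is inflation along $\bT\to\bT/C_p$, so $\varphi(t)=pt$. This also makes $\varphi$ continuous. Now \eqref{eq:CL} gives \eqref{eq:frob} for $s=0$.

The ring $Y^1$ is the tensor of $MU$ with the representation sphere $S^{\bC}$. It is therefore the Thom spectrum of the fold map $S^{\bC}_+\wedge bu\to bu$; see \cite{Sch11}. Split the domain at $\infty$, and use the $ku$-Thom isomorphism $S^{\bC}\wedge bu\simeq\Sigma^2bu\simeq bsu$ of spectra with $\bT$-action. This gives $Y^1\simeq MU\wedge BSU_+$, with trivial action.

The fixed point $\infty$ gives the obvious map from $MU$. The fixed point $0$ is induced by $(1,e)\colon bu\to bu\vee bsu$, where $e$ is multiplication by the Euler class. For a suitable Thom class, $e$ is tensor product with $L-1$ over $B\bT$, where $c_1(L)=t$. Restricting along $L-1\colon\bC P^\infty\to BU$ shows that this second map sends $b(x)$ to $b(x)h(x,t)$.

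Since $Y^s=Y^1\wedge_{MU}\dots\wedge_{MU}Y^1$ has even, free homology, its homotopy fixed point and Tate rings are $D^s_-$ and $D^s$, with $h_j$ coming from the $j$-th factor. The $i$-th vertex map $Y^0\to Y^s$ sends $b(x)$ to $b(x)h_1(x,t)\cdots h_i(x,t)$. By Lemma~\ref{lem:rigid}, this determines all the cofaces.

By \eqref{eq:tele}, $d^0\varphi(b)(x)=\varphi(b)(x)\,h(x,pt)$. This must equal $\varphi(d^0b)(x)=\varphi(b)(x)\,\varphi(h)(x,pt)$, so $\varphi(h)=h$ by Lemma~\ref{lem:rigid}.

Finally, $b(x)$ and $h(x,y)$ are Hurewicz images of maps of spectra. They are therefore fixed when $P_*$ acts on both coefficients and variables. It acts on each of $x$, $y$ and $t$ by the inverse of the substitution $x\mapsto x+x^p$, which gives \eqref{eq:P}.
\end{proof}

\subsection{Collapse}
Put $X^\bullet=H\wedge Y^\bullet$. The fiber of $THH(MU)\to MU$ is $3$-connective, so the fiber of $X\to\Tot_{s-1}X^\bullet$ is $3s$-connective. Hence $\Phi(X)\simeq\Tot\Phi(X^\bullet)$ when $\Phi$ is the identity, $(-)^{h\bT}$ or, by the norm sequence, $(-)^{t\bT}$. Define
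\[
\fil^j\Phi(X)=\Tot\tau_{\ge2j}\Phi(X^\bullet),
\]
and let $\fil^jTC(X)$ be the equalizer of $\fil^jX^{h\bT}\rightrightarrows\fil^jX^{t\bT}$. These four filtrations are complete, exhaustive and multiplicative. By Proposition~\ref{prop:cobar}, $\pi_{2j-q}\gr^j$ is the internal degree $2j$ part of $H^q$ of $D_-/(p,t)$, $D_-/p$, $D/p$ and $\cS/p$, respectively.

Let $F^q\pi_n$ be the image of $\pi_n\fil^j$ for $j=\lceil(n+q)/2\rceil$. In the first three cases it is also the kernel of the map to $\pi_n\Tot_{q-1}$. Classes of odd degree lie in $F^1$, so any multiple of a product of $q$ such classes lies in $F^q$.

\begin{lemma}\label{lem:collapse}
In the first three cases the maps $\pi_*\fil^j\Phi(X)\to\pi_*\Phi(X)$ are injective, and $F^q$ equals $M^{\ge q}$, $N^{\ge q}$ and $T^{\ge q}$, respectively.
\end{lemma}

\begin{proof}
The complex $D_-/(p,t)$ is the cobar complex of $H_*BSU$ with trivial coefficients in $R$. Write $e(x)=\partial_yh(x,0)=\sum_{i\ge1}e_ix^i$. Each $e_i$ is primitive, and $\langle c_{i+1},e_i\rangle=\pm1$, because $(L-1)\boxtimes(L-1)$ has total Chern class $(1+x+y)/((1+x)(1+y))$. As $H^*BSU=\bF_p[c_2,c_3,\dots]$, the cohomology is $R\otimes\Lambda(e_i\mid i\ge1)$. This has the same dimension as $M$ in each degree, so the spectral sequence for $X$ collapses. The inclusion $M^{\ge q}\subset F^qM$ is an equality, by the same count. We identify $H^q(D_-/(p,t))$ with $M^q$ in this way.

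Let $V^q=H^q(D_-/p)$, and consider the exact sequence
\[
V^{q-1}\to M^{q-1}\overset\delta\to V^q\overset t\to V^q\to M^q .
\]
The composite $d_1\colon M^{q-1}\to V^q\to M^q$ is a differential and a derivation, with $d_1b(x)=b(x)e(x)$. So the $d_1b_i$ are exterior generators over $R$, and $(M,d_1)$ is isomorphic to the de Rham complex. In particular, $\ker d_1$ and $Z$ have the same dimension in each bidegree.

The space $N^q/tN^q=Z^q$ is spanned by the forms $\sigma f_1\cdots\sigma f_q$ and $f^p\prod_{i=1}^qm_{\ell_i}^{p-1}\sigma m_{\ell_i}$. Lift each factor $z$ to $(z,\kappa z)$. The products lie in $N^q$, since the correction terms for $p=2$ vanish, and they lie in $F^qN$. Moreover, $F^qN$ is $t$-adically closed, being the kernel of a map to the separated module $\pi_*(\Tot_{q-1}X^\bullet)^{h\bT}$. Hence $N^{\ge q}\subset F^qN$.

We show by induction on $q$ that projection to $\gr^*$ defines an isomorphism $\theta\colon N^q\to V^q$. By the inductive hypothesis, $\pi_n\fil^j\to\pi_n\gr^j$ is onto whenever $2j-n<q$. So $\pi_n\fil^j$ injects into $N_n$ when $2j-n=q$, and $\theta$ is well defined and $t$-linear. The subspace $V^q/t\subset M^q$ contains $Z^q$ and is contained in $\ker d_1$, so it equals $Z^q$. Thus $\theta$ is an isomorphism modulo $t$. Both modules are $t$-adically complete and separated, since the complexes $D_-^s/(p,t^k)$ are degreewise finite. Hence $\theta$ is onto.

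The kernel of $t$ on $N^q$ is $\sigma M^{q-1}\times0$. It injects into $M^q$, and so into $V^q$. The kernel of $t$ on $V^q$ is $M^{q-1}/Z^{q-1}$, which has the same dimensions. By the snake lemma, $t$ acts bijectively on $\ker\theta$, so $\ker\theta=0$. This proves the lemma for $N$. Inverting $t$ proves it for $T$.
\end{proof}

\begin{proposition}\label{prop:F}
For $n\equiv q\bmod2$, the extension \eqref{eq:ext} restricts to an exact sequence
\[
0\to\cQ^{\ge q-1}_{n+1}\to F^q\Pi_n\to\cK^{\ge q}_n\to0,
\]
and $F^q\Pi_n/F^{q+2}\Pi_n\cong\cH^q_n$. The filtration is multiplicative, with $P^s_*F^q\subset F^q$ and $\beta F^q\subset F^{q+1}$. The induced product and operations are those of $\cH$.
\end{proposition}

\begin{proof}
Let $2j=n+q$. By Lemma~\ref{lem:collapse}, and since $\can_*-\varphi_*$ preserves form degree, $\pi_n\fil^jTC(X)$ is an extension of $\cK_n^{\ge q}$ by $\cQ_{n+1}^{\ge q-1}$. Hence it injects into $\Pi_n$, and the associated graded algebra is $\cH$.

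The claim about $P^s_*$ follows from naturality in the spectrum $H$. The cofiber sequence $H\to H\bZ/p^2\to H$ gives short exact sequences of even homotopy groups in each codegree. It therefore gives a cofiber sequence of filtered spectra, with associated graded $\cS/p\to\cS/p^2\to\cS/p$. This identifies $\beta$ up to an overall sign, which the automorphism $(-1)^q$ of $\cH$ absorbs.
\end{proof}

\section{The skeleton filtration}\label{sec:skel}

\subsection{Skeleta and weights}
Represent $MU$ by a cofibrant commutative orthogonal ring spectrum, and $THH(MU)$ by the realization of the cyclic bar construction $MU^{cy}_\bullet$. The diagonal isomorphism $MU^{cy}_\bullet\cong\Phi^{C_p}\sd_pMU^{cy}_\bullet$ defines the cyclotomic structure \cite{ABG18}, where $\sd$ is edgewise subdivision \cite[\S1]{BHM93}. The resulting Frobenius is an equivariant $E_\infty$ map extending the Tate diagonal, so it is the one used above \cite[Cor.~IV.2.3]{NS18}.

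Let $X_q^{(k)}\subset X$ be the smash product of $H$ with the $q$-skeleton of $|\sd_{p^k}MU^{cy}_\bullet|\cong THH(MU)$. These increase with $k$, since a subdivided $q$-simplex is $q$-dimensional. Let $X_q$ be their colimit, with $X_q=0$ for $q<0$, and let $\bar X_q=\bT\cdot X_q$. At stage $k$, $\bar X_q$ is the realization of the simplicial subobject generated by the extra degeneracies of the $q$-simplices. Thus
\[
X_q\subset\bar X_q\subset X_{q+1}.
\]
The diagonal identifies stage $k$ of each construction with the geometric $C_p$-fixed points of stage $k+1$, before smashing with $H$. So the Frobenius restricts to $X_q\to X_q^{tC_p}$, and makes $\bar X_q$ a $p$-cyclotomic $H$-module. As $MU^{cy}_\bullet$ is a simplicial commutative ring, the product restricts to compatible pairings $X_q\wedge X_{q'}\to X_{q+q'}$.

Let $H[m_\ell]$ be the free $E_1$ $H$-algebra on a class of degree $2\ell$. Since $H\wedge MU$ is commutative, we can multiply the maps $H[m_\ell]\to H\wedge MU$ to get an equivalence $\bigotimes_\ell H[m_\ell]\simeq H\wedge MU$ of $E_1$ $H$-algebras. Its domain is graded by weight. The $\bT$-action and the skeleta depend only on this $E_1$ structure, so we get compatible equivariant splittings
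\[
X\simeq\bigvee_wX(w),\qquad X_q\simeq\bigvee_wX_q(w),\qquad \pi_*X(w)=M(w).
\]
They need not respect the Frobenius or the product. However, the filtration by weights $\ge w$ is multiplicative, because it is the realization of the levelwise $2w$-connective cover.

Let $L^{(k)}$ be the normalized chain complex of $\sd_{p^k}R^{cy}_\bullet$. Then $(X_q^{(k)}/X_{q-1}^{(k)})(w)$ has a single homotopy group $L_q^{(k)}(w)$, in degree $2w+q$, and this vanishes for $q>w$. Consequently
\begin{equation}\label{eq:conn}
\begin{gathered}
\text{$X_q(w)$ is $(2w+q)$-truncated,}\\
\text{$(X/X_q)(w)$ is $(2w+q+1)$-connective.}
\end{gathered}
\end{equation}
In particular, $\pi_*X_q\to M$ has image $M^{\le q}$. Homotopy fixed points and Tate constructions turn the weight splittings into products. For $C_p$ and fixed $q$ and $w$ they commute with the colimit over $k$, since the spectra involved are uniformly bounded.

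\begin{lemma}\label{lem:basis}
For $x\in M^q(v)$, the class $u^it^r\otimes x$ comes from $X_q^{tC_p}$ and lies in weights $\ge pv$. As $x$ ranges over the monomials in $M(v)$, the weight $pv$ components of these classes form a basis of $\pi_*X(pv)^{tC_p}$, and are detected as in Theorem~\ref{thm:LNR}(3). If $p\nmid w$ then $X(w)^{tC_p}\simeq0$.
\end{lemma}

\begin{proof}
The first claim holds for $x=m_\ell$ by Theorem~\ref{thm:LNR}(2). It holds for $\sigma m_\ell$, because $1\otimes\sigma m_\ell=\epsilon(\sigma m_\ell)=\bar\sigma(1\otimes m_\ell)$. It follows in general by multiplicativity. The Tate spectral sequence splits by weight, and $C^{-1}x$ has weight $pv$, so the other claims follow from Theorem~\ref{thm:LNR}(3).
\end{proof}

\begin{lemma}\label{lem:E2}
\begin{enumerate}
\item The image of $\pi_*X_q^{tC_p}$ in $R_+(M)$ is $R_+(M^{\le q})$.
\item Let $\Phi$ be $(-)^{tC_p}$ or $(-)^{hC_p}$. A class in $\pi_*\Phi(X_q)$ that vanishes in $\pi_*\Phi(X)$ already vanishes in $\pi_*\Phi(X_{q+1})$. Equivalently, $\pi_*\Phi(X/X_q)$ and $\pi_*\Phi(X)$ have the same image in $\pi_*\Phi(X/X_{q+1})$.
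\end{enumerate}
\end{lemma}

\begin{proof}
Fix $w$ and $k\ge1$. The finite filtration of $X(w)^{tC_p}$ by the $X_q^{(k)}(w)^{tC_p}$ has $E^1_q=\hat H^*(C_p;L_q^{(k)}(w))$. The simplicial operators preserve monomials, and the $C_p$-fixed monomials are the $p$-th tensor powers. So $E^1=0$ unless $w=pv$, and then
\[
E^1\cong\hat H^*(C_p;\bF_p)\otimes L^{(k-1)}(v),\qquad
E^2_q\cong\hat H^*(C_p;\bF_p)\otimes M^q(v).
\]
By Lemma~\ref{lem:basis} the abutment has the same dimensions, so the spectral sequence collapses at $E^2$. Moreover, filtration $q$ is spanned by the basis elements of form degree $\le q$. Passing to the colimit over $k$ and the product over $w$ proves (2) for the Tate construction. Successive approximation in weight proves (1).

For homotopy fixed points we work in weight $w$, and drop it from the notation. Let $\alpha\in\pi_{n+1}(X/X_{q+1})^{hC_p}$ come from $(X/X_q)^{hC_p}$. If $n>2w+q$ then $\pi_nX_q^{hC_p}=0$, so $\alpha$ comes from $X^{hC_p}$. Suppose $n\le2w+q$. By the Tate case, $\can\alpha$ is the image of a class $y\in\pi_{n+1}X^{tC_p}$, which we may take to be a combination of basis elements of form degrees $q'\ge q+2$. Each is detected in $\hat H^s$ with $s=2w+q'-n-1>0$. So $y=\can y'$ for some $y'\in\pi_{n+1}X^{hC_p}$. By \eqref{eq:conn} and the norm sequence, $\can$ is injective on $\pi_{n+1}(X/X_{q+1})^{hC_p}$. Hence $\alpha$ is the image of $y'$.
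\end{proof}

\subsection{An ascending filtration of $H_*TC(MU)$}
For a $p$-cyclotomic $H$-module $W$, let $\iota\colon W^{hC_p}\to W$ be the forgetful map. Let $E(W)$ be the equalizer of
\[
\can,\ \varphi\iota\colon W^{hC_p}\longrightarrow W^{tC_p},
\]
and put $\Delta=\can-\varphi\iota$. Restriction gives a natural map $TC(W)\to E(W)$, which is a ring map for $W=X$. For $q\le m$, let $E_{q,m}$ be the equalizer of the same two maps $X_q^{hC_p}\rightrightarrows X_m^{tC_p}$.

A point of $E_{q,m}$ is a pair $(a,\gamma)$, with $\gamma$ a path from $\can a$ to $\varphi\iota a$. The pointwise product of two such paths is naturally homotopic to $\can(a)\gamma'$ followed by $\gamma\,\varphi\iota(a')$. So the product on $E(X)$ lifts to pairings
\begin{equation}\label{eq:pair}
E_{q,q+d}\wedge E_{q',q'+d}\longrightarrow E_{q+q',q+q'+d}.
\end{equation}
Define $G_q\Pi_n$ to consist of the classes whose image in $\pi_nE(X)$ lifts to $E_{q,q+2}$. These are $\sA$-submodules, by naturality in $H$, and $G_qG_{q'}\subset G_{q+q'}$.

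Let $\pr\colon R_+(M)\to T$ delete the terms with $i=1$. It is left inverse to the embedding of $T$, and its kernel consists of the $ux$ with $x$ $u$-free. For $a_0,a_1\in N$ we have $\Delta(a_0+ua_1)=\Delta a_0+u\can a_1$. The class $\pr(u\can a_1)$ is zero for $p$ odd, and lies in $T_{\ge1}\subset\Delta N$ for $p=2$. Thus
\begin{equation}\label{eq:pr}
\pr\Delta(\pi_*X^{hC_p})=\Delta N .
\end{equation}
Also, if $x$ has order $\ge0$, then $x=\can a$ for some $a$, and $ux=\Delta(ua)$.

\begin{proposition}\label{prop:G}
For $n\equiv q\bmod2$, the extension \eqref{eq:ext} restricts to an exact sequence
\[
0\to\cQ_{n+1}^{\le q+1}\to G_q\Pi_n\to\cK_n^{\le q}\to0 .
\]
The image in $\pi_nE(X)$ of each $\zeta\in G_q\Pi_n$ can be written as
\begin{equation}\label{eq:dec}
\zeta=g+\partial(ux),
\end{equation}
with $g\in\pi_nE_{q,q+1}$ and with $x\in R_+(M^{\le q+2})$ $u$-free.
\end{proposition}

\begin{proof}
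Clearly $G_q$ maps into $\cK^{\le q}$. It contains $\partial\cQ^{\le q+1}$, and these classes have the form \eqref{eq:dec}, by Theorem~\ref{thm:LNR}(1) and Lemma~\ref{lem:E2}(1).

Conversely, suppose $y\in T_{n+1}$ and $\partial y\in G_q$. Then the image of $y$ in $\pi_{n+1}(X/X_{q+2})^{tC_p}$ is $\Delta$ of a class in $\pi_{n+1}(X/X_q)^{hC_p}$. By Lemma~\ref{lem:E2}, $y-\Delta a\in R_+(M^{\le q+2})$ for some $a\in\pi_{n+1}X^{hC_p}$. By \eqref{eq:pr}, the class of $y$ lies in $\cQ^{\le q+2}_{n+1}$, which equals $\cQ^{\le q+1}_{n+1}$ by parity.

It remains to lift each $z\in\cK^q(w)$, where $n=2w+q$, to a class of the form \eqref{eq:dec}. Lower form degrees are then covered by smaller $q$. Start with any lift $\zeta\in\Pi_n$. Its image in $N$ is $\hat z=(z,\epsilon z)$. A nonzero term of $\epsilon z$ has $pj\le w$, so it lies in weights $\ge p(w-j(p-1))\ge w$, by Lemma~\ref{lem:basis}. As $N\to M\times\pi_*X^{tC_p}$ is injective and respects the splittings, $\hat z$ lies in weights $\ge w$.

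In those weights $\can$ is injective on $\pi_n(X/X_q)^{hC_p}$, by \eqref{eq:conn}. It kills the image of $\hat z$, since $\can\hat z=\varphi z$ and $z$ comes from $X_q$. Hence $\hat z$ lifts to $a\in\pi_nX_q^{hC_p}$. By Lemma~\ref{lem:E2}(2), $\Delta a$ vanishes in $X_{q+1}^{tC_p}$, so $a$ lifts to $g\in\pi_nE_{q,q+1}$. Now $\zeta-g\in\partial R_+(M)$. After changing $\zeta$ by an element of $\partial T$, we have $\zeta=g+\partial(ux)$ with $x$ $u$-free. We must bound the form degree of $x$.

Consider the cyclotomic $H$-module $W=X/\bar X_q$. The image of $\zeta$ in $\pi_nW^{hC_p}$ is zero, so its image in $\pi_nW^{h\bT}$ is zero by \eqref{eq:free}. Its image in $\pi_nE(W)$ is therefore $\partial c_0$, where $c_0$ comes from $W^{t\bT}$ and $\bar\sigma c_0=0$. The image of $g$ is $\partial c$, where
\[
c\in\pi_{n+1}(X_{q+1}/X_q)^{tC_p}=\pi_n(E_{q,q+1}/E_{q,q})
\]
is the projection of $g$. So $c+ux-c_0$ lies in $\Delta(\pi_*W^{hC_p})$. By \eqref{eq:free} we have $\bar\sigma\Delta=\can\bar\sigma$. Applying $\bar\sigma$ therefore gives
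\begin{equation}\label{eq:key}
\bar\sigma c+x-u\bar\sigma x\in\can(\pi_*W^{hC_p})\subset\pi_*W^{tC_p}.
\end{equation}

Map this relation to $(X/X_{q+2})^{tC_p}$. The class $\bar\sigma c$ dies, since it comes from $\bar X_{q+1}/\bar X_q$. The map $W\to X/X_{q+2}$ factors through $X/X_{q+1}$, so Lemma~\ref{lem:E2} gives
\[
x-u\bar\sigma x\in R_+(M^{\le q+2})+\can(\pi_*X^{hC_p}).
\]
Thus the terms of $x$ of form degree $>q+2$ have order $\ge0$. They do not contribute to $\partial(ux)$, and can be omitted. This gives \eqref{eq:dec}, and shows that $\zeta\in G_q$.
\end{proof}

\section{The homology of $TC(MU)$ at odd primes}\label{sec:odd}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p$ odd]
Inversion in $\bT$ defines the Adams operation $\psi^{-1}$ on $THH(MU)=MU\otimes\bT$. It is a ring automorphism, equivariant along the inversion and compatible with the cyclotomic structure \cite[\S10]{ABG18}. It preserves every $X_q^{(k)}$. Let $\tau$ be its composite with the automorphism induced by complex conjugation on $MU$. Then $\tau$ acts on the $\sA$-module algebra $\Pi_*$, preserving \eqref{eq:ext} and each $G_q$.

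Conjugation acts on $M(w)$ by $(-1)^w$, while $\psi^{-1}$ fixes $R$ and changes the signs of $\sigma m_\ell$, $u$ and $t$. So $\tau$ acts on $M^a_n$ by $(-1)^{(n+a)/2}$. It commutes with the Frobenius, so it acts by the same formula on the classes $t^r\epsilon(x)$. By continuity and Theorem~\ref{thm:LNR}(1), the formula also holds on $T^a_n$. Hence
\[
\tau=(-1)^{(n+a)/2}\quad\text{on both $\cK^a_n$ and $\partial\cQ^{a-1}_{n+1}$}.
\]

For $n\equiv q\bmod2$, let $G_q^+\Pi_n$ be the generalized eigenspace of $\tau$ on $G_q\Pi_n$ with eigenvalue $(-1)^{(n+q)/2}$. Then
\[
G_q^+G_{q'}^+\subset G^+_{q+q'},\qquad P^s_*G_q^+\subset G_q^+,\qquad\beta G_q^+\subset G^+_{q+1},
\]
where the second inclusion uses that $4$ divides $|P^s|$. The same inclusions hold for $G'_q=G_q^++G_{q-2}^+$.

By Proposition~\ref{prop:G}, $G_q^+\Pi_n$ is built from the $\cK^a_n$ and $\cQ^{a-1}_{n+1}$ with $a\le q$ and $a\equiv q\bmod4$. The summand $\cQ^{q+1}_{n+1}$ has the opposite eigenvalue. So $G'_q\Pi_n$ is an extension of $\cK_n^{\le q}$ by $\cQ_{n+1}^{\le q-1}$, and Proposition~\ref{prop:F} gives
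\[
\Pi_n=G'_q\Pi_n\oplus F^{q+2}\Pi_n .
\]
It follows that $\Pi_n^q=G'_q\Pi_n\cap F^q\Pi_n$ projects isomorphically to $\cH^q_n$, and that $\Pi_n=\bigoplus_q\Pi_n^q$. Both filtrations are multiplicative, are preserved by $P^s_*$, and are shifted by one by $\beta$. So the same holds for this grading, and $\Pi_*\cong\cH$ as $\sA$-module algebras.
\end{proof}

\section{The homology of $TC(MU)$ at the prime $2$}\label{sec:two}

Throughout this section $p=2$.

\subsection{A second algebraic model}\label{sec:U}
Recall that $L^{(k)}$ is the normalized complex of $[q]\mapsto(R^{\otimes(q+1)})^{\otimes2^k}$. Give it the shuffle product. Sending a $q$-simplex to the sum of the $2^q$ top simplices of its edgewise subdivision defines maps $L^{(k)}\to L^{(k+1)}$. Their colimit $L$ is a differential graded algebra with homology $M$. It has a weight grading, operations $P^s_*$, and an action of $C_2$ exchanging the two halves of a tensor. We write $[a]$ for the homology class of a cycle.

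Connes' operator $B\colon L_q\to L_{q+1}$ sums over the $2^k(q+1)$ cyclic permutations, and then inserts $1$ before each of the $2^k$ blocks. It describes rotation through the full circle, and induces $\sigma$. For $a\in L^{C_2}$ the terms of $Ba$ occur in pairs, so $Ba=0$. Let $B'a$ be the sum of one term from each pair, which describes rotation through half the circle. Let $\rho\colon L^{C_2}\to L$ be the chain map that kills norms and sends $c\otimes c$ to $c$. It halves weights, and is zero in odd weights.

Let $\cT_q$ consist of the possibly infinite homogeneous sums $\sum_rt^r\otimes c_r$ with $c_r\in L_q$. Give $\cT$ the $t$-linear differential and product of $L$, with no correction term. Define $P^s_*$, order and $\epsilon$ by the same formulas as for $T$. Let
\[
\cN=\{(a,y)\in L^{C_2}\times\cT_{\ge0}\mid y\equiv t^{-v}\otimes\rho a\bmod\cT_{\ge1}\},
\]
where $v$ is the weight of $\rho a$. Set $\can(a,y)=y$ and $\varphi(a,y)=\epsilon(a)$, and form
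\[
\cD=\Eq(\cN\rightrightarrows\cT),\qquad\cD_q=\cN_q\oplus\cT_{q+1}.
\]
Define $\cU^q\subset H_q(\cD)$ to consist of the classes of cycles $(a,y,c)$ with $[B'a]=0$ in $M$, and let $\cU=\bigoplus_{q\ge-1}\cU^q$. A class of internal degree $n-q$ in $\cU^q$ has degree $n$. The product and the operations $Sq^{2s}_*=P^s_*$ come from $\cD$, and we set
\begin{equation}\label{eq:Sq1}
Sq^1_*[a,y,c]=\partial[tBc].
\end{equation}
Here $dBc=By+\epsilon(Ba)=By$ has order $\ge0$, so $tBc$ defines a class in $T^{q+2}/T_{\ge1}^{q+2}$, and hence in $\cQ^{q+2}$. The map $\partial$ is described in the next lemma. The proof of Proposition~\ref{prop:lambda} will show that $\cU$ is closed under the product and operations.

\subsection{Comparison with the skeleta}
We have $\pi_*(X_q/X_{q-1})\cong L_q$, shifted by $q$. For a bounded below spectrum $V$, \cite[Props.~7.3, 7.10 and 8.9]{LNR26} give an $\sA$-linear and multiplicative isomorphism $\pi_*(H\wedge V^{\wedge2})^{tC_2}\cong R_+(H_*V)$. Under it the Tate diagonal induces $\epsilon$, and $u^{-|c|}\otimes c$ is detected by $c\otimes c$. Applying this levelwise gives
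\[
\pi_*(X_q/X_{q-1})^{tC_2}\cong R_+(L_q).
\]
These isomorphisms are determined by continuity, linearity in $u$, and the rule $\varphi_*=\epsilon$. They are therefore compatible with simplicial operators, subdivision, products and Theorem~\ref{thm:LNR}.

In each weight, $X_q/X_{q-1}$ has only one homotopy group. So in degrees congruent to $q$ modulo $2$, its Tate and homotopy fixed point groups are $\cT_q$ and $\cN_q$, respectively. In those degrees
\[
\pi_*(E_{q,q+1}/E_{q-1,q})\cong\cD_q .
\]
The connecting maps induce the differential of $\cD$, and the pairings \eqref{eq:pair} induce the product \eqref{eq:Eq}.

\begin{lemma}\label{lem:U}
There is an exact sequence $0\to\cQ^{q+1}\overset\partial\to\cU^q\to\cK^q$, where the maps are $[c]\mapsto[0,0,c]$ and $[a,y,c]\mapsto[a]$.
\end{lemma}

\begin{proof}
Let $n=2w+q$. By \eqref{eq:conn}, $\pi_nX_q(w)^{hC_2}$ is the group of invariant $q$-cycles of weight $w$. By Lemma~\ref{lem:E2}(2), $H_q(L(w)^{C_2})$ injects into $\pi_nX^{hC_2}$. Let an invariant cycle $a$ map to $\alpha=a_0+ua_1$, with $a_0,a_1\in N$. Then $\iota a_0=[a]$, so $[a]\in Z$, and $\iota a_1=\iota\bar\sigma\alpha=[B'a]$.

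In the basis of Lemma~\ref{lem:basis}, $\can\alpha$ is the weight $w$ component of $t^{-w/2}\otimes[\rho a]$, plus elements of form degree $<q$. (It is zero if $w$ is odd.) The latter elements are detected in negative Tate cohomological degrees, so they cannot occur. Hence $C[a]=[\rho a]$. If $[a]=0$, then $\can\alpha=0$, so $\can a_0=\can a_1=0$. If also $[B'a]=0$, then $\alpha=0$ by Theorem~\ref{thm:minus}. Thus $a\mapsto([a],[B'a])$ is injective on $H_q(L^{C_2})$.

For $f\in R$, the invariant cycles $f\otimes f$, $B'(f\otimes f)$ and $B(f\otimes1)$ represent $f^2$, $f\sigma f$ and $\sigma f$. These generate the algebra $Z$. Since $\cN\cong L^{C_2}\times\cT_{\ge1}$ as a complex, it follows that $(a,y)\mapsto([a],[y])$ maps $H_q(\cN)$ onto $N^q$, and is injective on the classes with $[B'a]=0$. The lemma now follows from $H_q(\cT)=T^q$ and the exact sequence
\[
H_{q+1}(\cN)\to T^{q+1}\to H_q(\cD)\to H_q(\cN)\to T^q. \qedhere
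\]
\end{proof}

\begin{proposition}\label{prop:lambda}
For $n\equiv q\bmod2$ there are surjections $\lambda\colon G_q\Pi_n\to\cU^q_n$, inducing the projections $\cK^{\le q}\to\cK^q$ and $\cQ^{\le q+1}\to\cQ^{q+1}$. They are compatible with products, with the $Sq^{2s}_*$, and with $Sq^1_*\colon G_q\Pi_n\to G_{q+1}\Pi_{n-1}$.
\end{proposition}

\begin{proof}
Write $\zeta=g+\partial(ux)$ as in \eqref{eq:dec}. Let $(a,y,c)\in\cD_q$ be the image of $g$, which is a cycle. The image of $g$ in $\pi_nX^{hC_2}$ comes from $N$, so it is killed by $\bar\sigma$. Taking the weight $(n-q)/2$ component shows that $[B'a]=0$. Set $\lambda(\zeta)=[a,y,c]$.

To see that $\lambda$ is well defined, suppose $g+\partial(ux)=0$. By Lemma~\ref{lem:E2}(2), the image of $g$ in $\pi_nX_q^{hC_2}$ is the boundary of some $\nu\in\cN_{q+1}$. Subtract from $g$ the image of $(\nu,0)\in\cD_{q+1}$ under the connecting map. This changes neither its image in $\pi_nE(X)$ nor its class in $H_q(\cD)$. Now $g=\partial c'$ with $c'\in\pi_{n+1}X_{q+1}^{tC_2}$, and $c'+ux\in\im\Delta$. By \eqref{eq:pr}, $\pr c'\in\Delta N$. The form degree $q+1$ part of $\pr c'$ is $[c]$, so $[0,0,c]=0$ by Lemma~\ref{lem:U}.

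The induced maps on $\cK$ and $\cQ$ are the stated projections, so $\lambda$ is onto by Lemma~\ref{lem:U} and Proposition~\ref{prop:G}. The classes $\partial(ux)$, with $x$ $u$-free, are preserved by even squares. They are also preserved by multiplication with $g$, which acts through a $u$-free class $\epsilon(z)$. Hence $\lambda$ respects products and even squares.

For $Sq^1_*$, absorb the terms of $x$ of form degree $\le q$ into $g$. By parity, $x$ then has form degree $q+2$. We have $Sq^1_*\zeta=Sq^1_*g+\partial(tx)$. The class $Sq^1_*g$ comes from $E_{q,q+1}$, so it maps to zero in $\cD_{q+1}$, and $\lambda(Sq^1_*\zeta)=\partial(tx)$. It remains to show that $x\equiv[Bc]$ modulo order $\ge0$.

The proof of \eqref{eq:key} applies to $\zeta$. Map that relation to $(X/X_{q+1})^{tC_2}$. The image of $\bar\sigma c$ comes from an operator $\cT_{q+1}\to\cT_{q+2}$, obtained by applying $\bar\sigma$ in the middle term of
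\[
X_{q+1}/X_q\to\bar X_{q+1}/\bar X_q\to X_{q+2}/X_{q+1}.
\]
This operator is $t$-linear and continuous. It sends $\epsilon(c')$ to $\epsilon(Bc')$, since the Frobenius is equivariant. So it equals $B$.

By Lemma~\ref{lem:E2}(2), every class in $\pi_{n+2}(X/X_{q+1})^{hC_2}$ is the sum of the images of some $\alpha_0\in\pi_{n+2}X^{hC_2}$ and $\alpha_1\in\cN_{q+2}$. So \eqref{eq:key} says that, for suitable $\alpha_0$ and $\alpha_1$, the elements
\[
Bc+\can\alpha_1\in\cT_{q+2}\qquad\text{and}\qquad x+u\bar\sigma x+\can\alpha_0\in R_+(M)
\]
have the same image in $\pi_*(X/X_{q+1})^{tC_2}$. The first is therefore a cycle, representing the form degree $q+2$ part of the second. Both $\can\alpha_0$ and $\can\alpha_1$ have order $\ge0$, and $u\bar\sigma x$ has form degree $q+3$. Hence $x\equiv[Bc]$, in agreement with \eqref{eq:Sq1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p=2$]
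For $n\equiv q\bmod2$, put $\Pi^q_n=F^q\Pi_n\cap G_q\Pi_n$. By Propositions~\ref{prop:F} and~\ref{prop:G}, this is an extension of $\cK^q_n$ by $\cQ^{q-1}_{n+1}\oplus\cQ^{q+1}_{n+1}$. Indeed, two lifts of a class in $\cK^q_n$, one in $F^q$ and one in $G_q$, can be adjusted to agree because $\cQ=\cQ^{\ge q-1}+\cQ^{\le q+1}$.

The external direct sum of the $\Pi^q$ is an algebra with operations $Sq^{2s}_*\colon\Pi^q\to\Pi^q$ and $Sq^1_*\colon\Pi^q\to\Pi^{q+1}$. Propositions~\ref{prop:F} and~\ref{prop:lambda} give a map
\[
\bigoplus_q\Pi^q\longrightarrow\cH\times_\cK\cU
\]
that preserves this structure. It is an isomorphism by the five lemma. The sum map $\bigoplus_q\Pi^q\to\Pi_*$ also preserves the structure, and is onto. Its kernel identifies the copy of $\cQ^{q+1}$ in $\Pi^q$ with the copy in $\Pi^{q+2}$. These copies correspond to the elements $(0,\partial y)$ and $(\partial y,0)$, respectively.
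\end{proof}

\section{Two consequences}

\subsection{Algebraic $K$-theory}
\begin{proof}[Proof of Corollary~\ref{cor:K}]
The map $S\to MU$ is an isomorphism on $\pi_0$. By the Dundas--Goodwillie--McCarthy theorem \cite{DGM13}, the cofibers of $K(S)\to K(MU)$ and $TC(S)\to TC(MU)$ therefore agree after $p$-completion. For $S$, the analogue of \eqref{eq:ext} shows that $H_*TC(S)$ has basis $1$ and $\partial(t^{-j})$ for $j\ge0$. We must show that each $t^{-j}$ is nonzero in $\cQ^0$.

Suppose $t^{-j}\equiv(\kappa-\epsilon)(f^p)$, with $f^p\in Z^0(j)$. This is impossible for $j=0$, as $\kappa(1)=\epsilon(1)$. For $j>0$ the terms of order zero give $f=P^{j/p}_*(f^p)$. By the Cartan formula, if $f$ is a $p^k$-th power then it is a $p^{k+1}$-th power. Since $f$ has positive degree, $f=0$, a contradiction.
\end{proof}

\subsection{A nontrivial extension}
\begin{proposition}\label{prop:nonsplit}
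For $p$ odd, the surjection $H_*TC(MU)\to\cK$ has no additive section that commutes with $P^1_*$.
\end{proposition}

\begin{proof}
Since $\varphi(t)\equiv0\bmod p$, the pairs $(a,c)$ with $a,c\in tD_-$ form an acyclic subcomplex of $\cS/p$, stable under $P_*$. We calculate modulo this subcomplex.

The class $m=m_p$ is primitive, so $\varphi(m)\in D^0/p$ is the image of $1\otimes m\in T$. It has leading term $\pm t^{p(p-1)}m^p$, and it is a series in $t^{p-1}$ by \eqref{eq:frob}. Let $f=\bar\xi_1m^p$ and $a=d(f/t)$. Modulo $t$ we have $a=m^p\sum_if_ie_i$, with $f_i\in R$ of weight at most $p-2$. For degree reasons, $\varphi(f_i)$ has a pole of order at most $p-2$. So $\varphi(a)\equiv0$, and $\zeta=(a,f/t)$ is a cocycle. Since $P^1_*f=\pm m^p$ and $P^1_*t^{-1}=t^{p-2}$, we get
\[
P^1_*\zeta=\pm(0,m^p/t)=\pm\partial(t^{-1-p(p-1)}\otimes m),
\]
up to a unit depending on the normalization of $t$. In particular, $P^1_*$ kills the image of $\zeta$ in $\cK$.

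The coefficient of $t^{-1-p(p-1)}\otimes m$, a term of order $-1$, vanishes on $T_{\ge0}$ and on $\epsilon(Z^0)$. It therefore defines a functional on $\cQ$. By \eqref{eq:ops}, $P^1_*(t^r\otimes x)=-r\,t^{r+p-1}\otimes x$, and the relevant exponent is $r=-p^2$. So the functional vanishes on $P^1_*\cQ$. Hence $P^1_*(\zeta+\partial y)\ne0$ for every $y\in\cQ$.
\end{proof}

\begin{thebibliography}{CMM21}

\bibitem[AHS01]{AHS01} M. Ando, M. J. Hopkins and N. P. Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent. Math. 146 (2001), 595--687.

\bibitem[ABG18]{ABG18} V. Angeltveit, A. J. Blumberg, T. Gerhardt, M. A. Hill, T. Lawson and M. A. Mandell, \emph{Topological cyclic homology via the norm}, Doc. Math. 23 (2018), 2101--2163.

\bibitem[BMS19]{BMS19} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019), 199--310.

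\bibitem[BMY]{BMY} A. J. Blumberg, M. A. Mandell and A. Yuan, \emph{Relative cyclotomic structures and equivariant complex cobordism}, arXiv:2310.02348.

\bibitem[BHM93]{BHM93} M. B\"okstedt, W. C. Hsiang and I. Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. 111 (1993), 465--539.

\bibitem[BR05]{BR05} R. R. Bruner and J. Rognes, \emph{Differentials in the homological homotopy fixed point spectral sequence}, Algebr. Geom. Topol. 5 (2005), 653--690.

\bibitem[CL]{CL} S. Carmeli and K. Luecke, \emph{Tate-valued characteristic classes II: Applications}, arXiv:2510.01488.

\bibitem[CMM21]{CMM21} D. Clausen, A. Mathew and M. Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021), 411--473.

\bibitem[DGM13]{DGM13} B. I. Dundas, T. G. Goodwillie and R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

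\bibitem[HRW]{HRW} J. Hahn, A. Raksit and D. Wilson, \emph{A motivic filtration on the topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.

\bibitem[Kal08]{Kal08} D. Kaledin, \emph{Non-commutative Hodge-to-de Rham degeneration via the method of Deligne--Illusie}, Pure Appl. Math. Q. 4 (2008), 785--875.

\bibitem[Lee]{Lee} D. J. Lee, \emph{Integral topological Hochschild homology of connective complex $K$-theory}, arXiv:2206.02411.

\bibitem[LNR11]{LNR11} S. Lun{\o}e-Nielsen and J. Rognes, \emph{The Segal conjecture for topological Hochschild homology of complex cobordism}, J. Topol. 4 (2011), 591--622.

\bibitem[LNR26]{LNR26} S. Lun{\o}e-Nielsen and J. Rognes, \emph{Continuous homology of topological periodic homology of complex cobordism}, arXiv:2606.30240.

\bibitem[NS18]{NS18} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

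\bibitem[Sch11]{Sch11} C. Schlichtkrull, \emph{Higher topological Hochschild homology of Thom spectra}, J. Topol. 4 (2011), 161--189.

\end{thebibliography}

\end{document}
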